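\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cvd}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{Optimal Stability for a Time Varying Inclusion\\ in a Parabolic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a moving inclusion in a heat conductor from a local Dirichlet--to--Neumann map known up to an error $\eps$. If its boundary has parabolic regularity $m>1$, the inclusion is determined up to $C|\log\eps|^{-m}$, except in an initial and a final time layer of length of order $|\log\eps|^{-1}$, where the rate is $|\log\eps|^{-m/2}$. Both exponents, and the order of the length of the layers, are optimal. Logarithmic stability persists for Lipschitz inclusions whose conductivity is unknown, anisotropic and only measurable.

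\noindent\textbf{Mathematics Subject Classification} Primary 35R30. Secondary 35B60, 35K10.

\noindent\textbf{Keywords} inverse problems, moving inclusion, optimal stability, Carleman estimates.
\end{abstract}

\section{Introduction}
This paper determines how accurately boundary measurements of temperature and heat flux locate an inclusion that changes in time.

The problem is roughly as follows. A conductor occupies a bounded domain $\Omega\subset\R^n$, $n\ge2$, and contains at time $t$ an inclusion $D(t)$. Its conductivity $A(x,t)$ is known outside $Q=\bigcup_tD(t)\times\{t\}$ and jumps across $\partial Q$. The temperature solves
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\partial_tu-\dive(A\nabla u)=0&\text{in }\Omega\times(0,T),\\
u(\cdot,0)=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega\times(0,T).
\end{array}\right.
\end{equation}
One wants to find $Q$ from the map that takes $g$ to the heat flux, when this map is known with an error $\eps$.

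Uniqueness is due to Elayyan and Isakov \cite{EI}. Di Cristo and Vessella \cite{DV}, following the elliptic work \cite{AD}, proved that the error on $D(t)$ in the Hausdorff distance is at most $C(t)|\log\eps|^{-\eta}$. Here $\eta\in(0,1]$ is unspecified and $C(t)\to\infty$ as $t\to0$. They take $A=1+(k-1)\chi_Q$ with a known constant $k$, and require $\partial Q$ to have two space derivatives, one time derivative and the mixed derivative bounded. They treated variable conductivities and local data in \cite{DV2}; see also the survey \cite{D}. Examples based on Mandache's method \cite{M,DR,DRV,V} show that the modulus cannot be better than logarithmic, but do not identify the exponent. Reconstruction methods for moving inclusions are given in \cite{G} and, without spatial smoothness, by Poisson \cite{P}.

We prove that under the assumptions of \cite{DV} the error on $D(t)$ is at most
$$C|\log\eps|^{-2}\quad\text{if }\min\{t,T-t\}\ge C|\log\eps|^{-1},\qquad
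C|\log\eps|^{-1}\quad\text{for all }t\in[0,T],$$
with $C$ independent of $t$, and that none of the three powers of $|\log\eps|$ can be improved. This is the case $m=2$ of Theorems \ref{main} and \ref{sharp}, which give the optimal rates for every regularity $m>1$. The conductivity of the inclusion is variable and unknown. The temperature is prescribed and the flux is measured on two small portions of the boundary, which may be disjoint. In the limit case $m=1$, that of Lipschitz inclusions with measurable conductivity, we obtain logarithmic stability uniformly on $[0,T]$ (Theorem \ref{lip}). In that case we do not determine the best exponent.

As in \cite{DV}, we propagate smallness in both arguments of a bilinear form by the two-sphere one-cylinder inequality of \cite{EFV,V}. Local data are handled by enlarging the domain, as for instance in \cite{AK}. For Theorem \ref{lip} we use an exponential factor in time, as in the enclosure method \cite{IK}, a moving pole, as in \cite{P}, and energy inequalities of the kind found in \cite{KSS}.

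The optimal rates need two further tools. One is a Carleman estimate in a short time window which reaches distance $h$ from the interface without losing a power of $h$. Weights modelled on the distance to the boundary were used for the elliptic Cauchy problem in \cite{B}. We turn the estimate into an approximation property by duality, as in \cite{RS}. The other tool is a blow-up of the form, divided by the local size of the difference between the two conductors.

Section 2 contains the assumptions and the statements. In Section 3 we deduce the theorems from four propositions, which are proved in Section 4.

\section{The Main Results}
\subsection{Notations and Definitions}
We write $x=(x',x_n)$, $X=(x,t)$, $X'=(x',t)$ and $|X|=(|x|^4+t^2)^{1/4}$. This gauge satisfies the triangle inequality. Its balls are denoted by $\cB_r(P)$, or by $\cB'_r$ in the variables $X'$, while $B_r(x)$ is a ball of $\R^n$. The centre is omitted when it is $0$. The operators $\nabla$, $\dive$ and $\Delta$ act on $x$. For $Q\subset\R^{n+1}$ we put $D(t)=\{x:(x,t)\in Q\}$.

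\medskip\noindent\textbf{Functional Spaces}

\noindent The parabolic degree of a polynomial is computed by giving degree $2$ to $t$. For $s>0$ we write $\|f\|_{\cC^s}\le E$ if, for every $P$ in the domain of $f$, there is a polynomial $p$ of parabolic degree less than $s$, with coefficients bounded by $E$, such that
$$|f(P+X)-p(X)|\le E|X|^s$$
whenever $P+X$ is in the domain. For noninteger $s$ this is the usual class $C^{s,s/2}$. The class $\cC^1$ consists of the bounded functions that are Lipschitz in $x$ and $\frac12$-H\"older in $t$. If $f$, $\nabla f$, $D^2_xf$ and $\partial_tf$ are bounded on a ball, then $f\in\cC^2$.

We denote by $H$ the space of functions in $H^{3/2,3/4}(\partial\Omega\times(0,T))$ that vanish at $t=0$ and $t=T$; see \cite{LM}. Its elements supported in $\overline\Sigma\times[0,T]$ form the subspace $H(\Sigma)$.

\medskip\noindent\textbf{Boundary Regularity}
\begin{defin}\label{class}
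Let $m\ge1$. An open set $Q\subset\R^{n+1}$ is of class $\cC^m$ with constants $\rho_0,E$ if for every $P\in\partial Q$, after a translation taking $P$ to $0$ and a rotation in $x$,
$$Q\cap\cB_{\rho_0}=\{X\in\cB_{\rho_0}:x_n<\varphi(X')\},\qquad\|\varphi\|_{\cC^m(\cB'_{\rho_0})}\le E,$$
with $\varphi(0)=0$ and, if $m>1$, $\nabla\varphi(0)=0$. We call these the coordinates at $P$.
\end{defin}

\noindent\textbf{The Dirichlet--to--Neumann map}

\noindent For $g\in H$ let $\Lambda_Ag=A\nabla u\cdot\mathbf n$, where $u$ is the weak solution of \eqref{ibvp} and $\mathbf n$ is the outer normal to $\partial\Omega$. Given open sets $\Sigma_+,\Sigma_-\subset\partial\Omega$, we set
$$\|\Lambda\|_*=\sup\big\{|\langle\Lambda g_+,g_-\rangle|:\ g_\pm\in H(\Sigma_\pm),\ \|g_\pm\|_H\le1\big\}.$$
For $\Sigma_\pm=\partial\Omega$ this is the norm of $\mathcal L(H,H')$.

\subsection{Assumptions and Statement of the Main Results}
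The \emph{a priori data} are $n\ge2$, $m\ge1$, $T>0$, $\rho_0\in(0,1]$ and $M,E\ge1$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on them.

\medskip\noindent\textbf{Assumptions on the conductor}

\noindent The bounded domain $\Omega$ has a $C^{1,1}$ boundary with constants $\rho_0,E$, and $|\Omega|\le M\rho_0^n$. We assume $\Sigma_\pm\supset\partial\Omega\cap B_{\rho_0}(y_\pm)$, where $y_+$ and $y_-$ lie on the same component of $\partial\Omega$. The background conductivity $a:\R^{n+1}\to[E^{-1},E]$ is Lipschitz with constant $E$.

\medskip\noindent\textbf{A priori information on the inclusion}

\noindent We call the pair $(Q,A)$ \emph{$m$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $Q$ is of class $\cC^m$ with constants $\rho_0,E$. For $t\in[0,T]$ we have $\emptyset\ne D(t)\subset\Omega$ and $\dist(D(t),\partial\Omega)\ge\rho_0$, and $\Omega\setminus\overline{D(t)}$ is connected.
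\item[(b)] $A$ is a measurable symmetric matrix, $E^{-1}I\le A\le EI$, and $A=aI$ outside $Q$.
\item[(c)] For each $P\in\partial Q$, one of the inequalities $A-aI\ge E^{-1}I$, $A-aI\le-E^{-1}I$ holds throughout $Q\cap\cB_{\rho_0}(P)$.
\item[(d)] If $m>1$, there is a function $k$ with $\|k\|_{\cC^{m-1}(\R^{n+1})}\le E$ such that $A=kI$ in $Q\cap\cB_{\rho_0}(P)$ for each $P\in\partial Q$.
\end{enumerate}
We shall consider two such pairs $(Q_j,A_j)$, $j=1,2$, with
\begin{equation}\label{data}
\|\Lambda_{A_1}-\Lambda_{A_2}\|_*\le\eps,\qquad0<\eps<1.
\end{equation}
With $d_{\mathcal H}$ the Hausdorff distance, we write throughout
$$L=|\log\eps|,\qquad d(t)=d_{\mathcal H}\big(\overline{D_1(t)},\overline{D_2(t)}\big).$$

\begin{teo}\label{lip}
If two $1$-admissible pairs satisfy \eqref{data}, then $d(t)\le CL^{-\eta}$ for all $t\in[0,T]$. The constants $C,\eta>0$ depend only on the a priori data.
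\end{teo}

\begin{teo}\label{main}
Let $m>1$. If two $m$-admissible pairs satisfy \eqref{data}, then
\begin{align}
d(t)&\le CL^{-m}&&\text{for }C/L\le t\le T-C/L,\label{int}\\
d(t)&\le CL^{-m/2}&&\text{for }0\le t\le T.\label{end}
\end{align}
For $t$ as in \eqref{int} we also have $|k_1-k_2|(\cdot,t)\le CL^{1-m}$ on $\partial D_1(t)\cup\partial D_2(t)$. The constant $C$ depends only on the a priori data.
\end{teo}

\begin{teo}\label{sharp}
Let $\Omega$ be any bounded $C^{1,1}$ domain, $\Sigma_\pm=\partial\Omega$, $a\equiv1$ and $m\ge1$. Let $k\ne1$ be a positive constant. There are $\rho_0,M,E,c>0$ such that, for every small $\eps$, each of the following is realized by two $m$-admissible pairs with $A_j=(1+(k-1)\chi_{Q_j})I$ that satisfy \eqref{data}:
\begin{enumerate}
\item[(i)] $d(t)\ge cL^{-m}$ for all $t\in[0,T]$;
\item[(ii)] $d(t)\ge cL^{-m/2}$ for all $t\in[0,c/L]\cup[T-c/L,T]$.
\end{enumerate}
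\end{teo}

\begin{oss}\rm
The inclusions of class $\mathcal K$ considered in \cite{DV} are $2$-admissible. For $m=2$ the examples of Theorem \ref{sharp} are of class $\mathcal K$ with constants independent of $\eps$. So the exponents $2$ and $1$ are optimal in exactly the setting of \cite{DV}.
\end{oss}

\begin{oss}\rm
For the conductivities allowed here, connectedness cannot be dropped from (a). Take $a\equiv1$ and $A=2I$ on a ball with a small hole. Let $\Psi$ be a volume preserving diffeomorphism that is the identity outside a compact subset of the ball and a translation near the hole. Then $(D\Psi\,A\,D\Psi^T)\circ\Psi^{-1}$ has the same Dirichlet--to--Neumann map as $A$, and its hole is displaced.
\end{oss}

\section{Proof of Theorems \ref{lip}, \ref{main} and \ref{sharp}}
Since $d$ and $k_j$ are bounded, we may assume that $L$ is large. After enlarging $E$, an $m$-admissible pair is also $1$-admissible. We put
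$$\alpha=\min\{m-1,1\},\qquad b=A_1-A_2,\qquad\cP^A_\pm=\pm\partial_t-\dive(A\nabla\,\cdot),\qquad\cP_\pm=\cP_\pm^{aI}.$$
Let $\cP^{A_1}_+u=0$ and $\cP_-^{A_2}v=0$ in $\Omega\times(0,T)$, with $u(\cdot,0)=v(\cdot,T)=0$ and lateral values $g_+,g_-\in H$. Green's formula gives the usual identity
\begin{equation}\label{ident}
\langle(\Lambda_{A_1}-\Lambda_{A_2})g_+,g_-\rangle=\int_{\Omega\times(0,T)}b\nabla u\cdot\nabla v.
\end{equation}

Push $\partial\Omega$ slightly outwards within $\Sigma_\pm$. This gives $C^{1,1}$ domains $\Omega_\pm\supset\Omega$, with controlled constants, and balls $B_\pm$ of radius $c$ whose doubles lie in $\Omega_\pm\setminus\overline\Omega$. Fix $x^\circ\in\Omega$ near $y_+$, with $c\le\dist(x^\circ,\partial\Omega)\le\rho_0/2$. Following the component of $\partial\Omega$ that contains $y_\pm$, we can join $x^\circ$ to the centre of $B_\pm$ by a curve of length at most $C$ that stays at distance at least $c$ from $\partial\Omega_\pm$ and from all the sets $D_j(t)$.

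We use two elementary geometric facts. First,
\begin{equation}\label{time}
d_{\mathcal H}\big(\overline{D_j(t)},\overline{D_j(s)}\big)\le C|t-s|^{(1+\alpha)/2},\qquad s,t\in[0,T].
\end{equation}
Indeed, if $x$ lies in only one of the two sets, then $(x,t')\in\partial Q_j$ at an intermediate time, and we use the coordinates at that point. Second, $\Omega\setminus\overline{D_j(t)}$ is a Lipschitz domain with controlled constants and volume, so it has the John property. That is, each of its points $x$ is joined to $x^\circ$ by a curve $\Gamma$, parametrized by arc length from $x$, with
\begin{equation}\label{john}
\dist\big(\Gamma(s),\partial\Omega\cup D_j(t)\big)\ge c\big(\dist(x,\partial\Omega\cup D_j(t))+s\big).
\end{equation}

For $F\in L^2(\Omega_+\times(0,T))$ let $u^F$ solve $\cP_+^{A_1}u^F=F$ there, with zero lateral and initial values. For $G\in L^2(\Omega_-\times(0,T))$ let $v^G$ solve $\cP_-^{A_2}v^G=G$ there, with zero lateral and final values. Define
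$$\cU(F,G)=\int_{\Omega\times(0,T)}b\nabla u^F\cdot\nabla v^G,$$
and denote by $\|\cU\|_S$ the norm of this form on $L^2(S)\times L^2(S)$. Solve
$$\cP_+^{A_2}z^F=-\dive(b\nabla u^F),\qquad\cP_-^{A_1}\tilde z^G=-\dive(b\nabla v^G)$$
with zero data, in $\Omega_-\times(0,T)$ and $\Omega_+\times(0,T)$ respectively. Then
\begin{equation}\label{repr}
\cU(F,G)=\int z^FG=\int F\tilde z^G,\qquad\cP_+z^F=0,\ \ \cP_-\tilde z^G=0\ \text{ outside }\overline{Q_1\cup Q_2}.
\end{equation}
The energy inequality gives $\|z^F(\cdot,t)\|\le C\|F\|$ and $\|\tilde z^G(\cdot,t)\|\le C\|G\|$ for all $t$. Norms without a subscript are $L^2$ norms.

Let $\varrho(x,t)=\dist(x,\partial\Omega\cup D_1(t)\cup D_2(t))$. For $\ell\ge1$ let $\cG_\ell$ be the open set of those $(x,t)\in\Omega\times(0,T)$ for which $x$ can be joined to $x^\circ$ by a curve with $\int ds/\varrho(\cdot,t)<\ell$.

\begin{prop}\label{propag}
We have $\|\cU\|_{\cG_\ell}\le e^{C\ell}\exp(-e^{-C\ell}L)$.
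\end{prop}
{\bf Proof.} See Section \ref{s1}.\cvd

We also need a damped version of $\cU$. In the coordinates at a point $P_0\in\partial Q_1$, and for $h>0$, put
$$\cU_h(F,G)=h^{-2}\,\cU\big(e^{t/h^2}F,e^{-t/h^2}G\big).$$
Thus
\begin{equation}\label{damp}
\|\cU_h\|_S\le h^{-2}e^{2\delta/h^2}\|\cU\|_S\qquad\text{if }S\subset\{|t|\le\delta\}.
\end{equation}
Pass to the \emph{dilated variables} $(x/h,t/h^2)$, rescale $F$ and $G$ so as to preserve their $L^2$ norms, and keep the names of sets and coefficients. Then
\begin{equation}\label{dil}
\cU_h(F,G)=\int b\nabla u\cdot\nabla v,\qquad(\cP_+^{A_1}+1)u=F,\quad(\cP_-^{A_2}+1)v=G,
\end{equation}
with zero data in the dilated cylinders. We denote by $\varphi_1$ the function that describes $Q_1$ at $P_0$.

\begin{prop}\label{lower}
There are $R\ge1$ and $c>0$, depending only on the a priori data, with the following property. If $P_0\in\partial Q_1$, $h\le c$ and $\cB_{Rh}(P_0)\subset(\Omega\times(0,T))\setminus\overline{Q_2}$, then in the coordinates at $P_0$
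$$\|\cU_h\|_S\ge c,\qquad S=\{X\in\cB_{Rh}:x_n>\varphi_1(X')+h\}.$$
\end{prop}
{\bf Proof.} See Section \ref{s2}.\cvd

\noindent{\bf Proof of Theorem \ref{lip}.}
Assume $d_*=\max_{[0,T]}d>0$. By \eqref{time} there is $t_0\in[cd_*^2,T-cd_*^2]$ with $d_0:=d(t_0)\ge d_*/2$. Write $D_j=D_j(t_0)$. Exchanging the indices if necessary, we find a point of $\overline{D_1}$ at distance $d_0$ from $D_2$. By \eqref{john} it is joined to $x^\circ$ by a curve with
$$\dist(\Gamma(s),\partial\Omega\cup D_2)\ge c_1(d_0+s),$$
and we may suppose $c_1d_0<\rho_0/2$. Let $y=\Gamma(s_0)$ be the last point of $\Gamma$ at distance $c_1d_0/4$ from $D_1$. Every point of $D_1$ is within $d_0$ of $D_2$, so for $s\ge s_0$
\begin{equation}\label{clear}
\varrho(\Gamma(s),t_0)\ge\max\{c_1d_0/4,\ c_1(d_0+s)-d_0\}\ge c(d_0+s).
\end{equation}

Let $x_0\in\partial D_1$ be nearest to $y$, and use the coordinates at $P_0=(x_0,t_0)$. We have $\dist(x_0,D_2)\ge3c_1d_0/4$. By \eqref{time}, a ball $\cB_{c_2d_0}(P_0)$ with $c_2d_0\le c_1d_0/4$ lies in $(\Omega\times(0,T))\setminus\overline{Q_2}$. Put $c_3=c_2/(20E)$, and let $y_1$ be the point of the segment $[x_0,y]$ at distance $c_3d_0$ from $x_0$. At time $t_0$ we have $\varrho\ge c_3d_0$ on $[y_1,y]$.

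Now take $h=c_4d_0\le1/2$, with $c_4$ so small that Proposition \ref{lower} applies. By \eqref{time} we can also arrange that the last bound and \eqref{clear} hold, up to a factor $2$, at all times within $R^2h^2$ of $t_0$. Given $(x,t)\in S$, join $x$ to $y_1$ by going vertically to the height $4Ec_3d_0$, then horizontally, then vertically down. For small $c_4$ this polygon stays at least $h$ above the graph of $\varphi_1(\cdot,t)$. Hence $\varrho\ge ch$ on it, and its length is at most $Ch$. Continuing along $[y_1,y]$ and $\Gamma$, we find $S\subset\cG_\ell$ with $\ell=C|\log h|$.

Propositions \ref{propag} and \ref{lower}, together with \eqref{damp}, give
$$c\le h^{-C}\exp(-h^CL).$$
Therefore $h^CL\le C|\log h|\le C/h$, and $d_*\le Ch\le CL^{-\eta}$.\cvd

Let now $m>1$. By Theorem \ref{lip}, $d$ is uniformly small when $L$ is large. For $P=(x,t)\in\partial Q_1$ with $t\in[0,T]$ we set $e(P)=\dist(x,\partial D_2(t))$.

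\begin{prop}\label{graphs}
There is $r_1>0$, depending only on the a priori data, such that the following holds for $L\ge C$. In the coordinates at any point of $\partial Q_1$ with time in $[0,T]$,
$$Q_j\cap\cB_{4r_1}=\{X\in\cB_{4r_1}:x_n<\varphi_j(X')\},\qquad\|\varphi_j\|_{\cC^m(\cB'_{4r_1})}\le C,\qquad j=1,2.$$
If $P\in\partial Q_1$ lies over $X'\in\cB'_{r_1}$ and its original time $t$ is in $[0,T]$, then
$$e(P)\le|\varphi_1-\varphi_2|(X')\le2\min\{e(P),d(t)\}.$$
Moreover $d(t)\le2\max_{x\in\partial D_1(t)}e(x,t)$.
\end{prop}
{\bf Proof.} See Section \ref{s3}.\cvd

We fix exponents $\nu,\mu,\beta,\sigma$, depending only on $m$, with
\begin{equation}\label{expo}
1<\nu<\mu<\frac1\beta<1+\alpha,\qquad\frac2{1+\alpha}<\sigma<2\beta.
\end{equation}
The difference between the two conductors near $P\in\partial Q_1$, at the scale $h$, is measured by
$$\kappa_h(P)=\frac{e(P)}h+\sup_{\cB_h(P)}|k_1-k_2|.$$

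\begin{prop}\label{key}
There is $K\ge1$, depending only on the a priori data, such that if $P_0=(x_0,t_0)\in\partial Q_1$ and
\begin{equation}\label{hyp}
\frac KL\le h\le\frac1K,\qquad\min\{t_0,T-t_0\}\ge\max\Big\{\frac KL,h^{2\beta}\Big\},\qquad d(t_0)\le\frac hK,
\end{equation}
then
$$\kappa_h(P_0)\le\frac12\sup_{\partial Q_1\cap\cB_{h^\beta}(P_0)}\kappa_h+Kh^{m-1}.$$
\end{prop}
{\bf Proof.} See Sections \ref{s4} and \ref{s5}.\cvd

\noindent{\bf Proof of Theorem \ref{main}.}

\noindent{\bf Step 1.} Let $J=[K/L,T-K/L]$ and $J_h=[K/L+h^\sigma,T-K/L-h^\sigma]$. Let $h_*\le1/K$ be a small constant. Suppose that $K/L\le h\le h_*$ and
\begin{equation}\label{ind}
d\le h/K\quad\text{on }J.
\end{equation}
Then $\kappa_h\le C$ at all times in $J$. One application of Proposition \ref{key} changes the time by less than $h^{2\beta}$. Starting from a time in $J_h$, we can therefore apply it $N=\lfloor h^{\sigma-2\beta}\rfloor$ times. Since $\sigma<2\beta$, at all times in $J_h$ we get
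\begin{equation}\label{gain}
\kappa_h\le C2^{-N}+2Kh^{m-1}\le Ch^{m-1},\qquad d\le Ch^m.
\end{equation}
By \eqref{time} it follows that $d\le Ch^m+Ch^{\sigma(1+\alpha)/2}$ on $J$. Both exponents exceed $1$. So if $h_*$ is small enough, \eqref{ind} holds with $h/2$ in place of $h$.

By Theorem \ref{lip}, \eqref{ind} is true for $h=h_*$ when $L$ is large. We halve $h$ until $K/L\le h<2K/L$. Then $J_h\supset[3K/L,T-3K/L]$, and \eqref{gain} gives \eqref{int} and the bound for $k_1-k_2$ on $\partial D_1(t)$. The bound on $\partial D_2(t)$ follows by exchanging the indices.

\medskip\noindent{\bf Step 2.} Let $P_0\in\partial Q_1$ have time $t_0\in[0,3K/L]$, and use the coordinates at $P_0$. On $[0,6K/L]$ the function $s\mapsto(\varphi_1-\varphi_2)(0,s)$ differs by at most $CL^{-m/2}$ from a polynomial of degree less than $m/2$. By Step 1 this polynomial is bounded by $CL^{-m/2}$ on $[3K/L,6K/L]$, and hence, with a larger $C$, at $0$. Proposition \ref{graphs} gives $d(t_0)\le CL^{-m/2}$. The same argument applies near $T$, and \eqref{end} follows.\cvd

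\noindent{\bf Proof of Theorem \ref{sharp}.}
We may assume $B_{5r}\subset\Omega$. All the inclusions will lie in $B_{2r}$. Put $A_0=I$, and for $j=0,1,2$ let $R_j$ be the solution operator of $\cP_+^{A_j}$ on $B_{4r}\times(0,T)$ with zero lateral and initial values.

Take $u,v$ as in \eqref{ident} with $\|g_\pm\|_H\le1$, and take $\zeta\in C_0^\infty(B_{4r})$ equal to $1$ on $B_{3r}$. Then $\zeta u=R_1F$ and $\zeta v=R_2^*G$, where $F$ and $G$ are supported in $\{|x|\ge3r\}$ and $\|F\|+\|G\|\le C$. The quantity to be estimated is
\begin{equation}\label{ex}
\int b\nabla R_1F\cdot\nabla R_2^*G=\int G\,(R_2-R_1)F.
\end{equation}
We set $\rho(x)=\max\{3r-|x|,0\}$.

(i) Let $\theta$ be the polar angle in the $(x_1,x_2)$ plane. Let $\chi\ge0$ be a smooth function on the unit sphere with maximum $1$, independent of $\theta$ and vanishing near $\{x_1=x_2=0\}$. For a large integer $N$ take the stationary inclusions given in polar coordinates by
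$$D_j=\big\{|x|<r\big(1+(-1)^jN^{-m}\chi(x/|x|)\cos N\theta\big)\big\}.$$
They are $m$-admissible uniformly in $N$, and $d\ge cN^{-m}$.

Let $\Pi$ be the projection onto the modes $e^{il\theta}$ with $|l|<N/2$. The operator $R_1$ commutes with the rotation by $2\pi/N$, which has distinct eigenvalues on these modes. So $\Pi R_1\Pi$ preserves each mode and commutes with all rotations in $\theta$. Since $R_2$ is conjugate to $R_1$ by the rotation by $\pi/N$, we obtain $\Pi(R_2-R_1)\Pi=0$.

Next let $w=R_0(1-\Pi)F$ and $W=e^{s\rho}w$, with $s=N/(16r)$. Testing the equation with $e^{2s\rho}w$ gives $\|\nabla W\|^2-s^2\|W\|^2\le\|F\|\|W\|$. Also $\|\nabla W\|\ge2s\|W\|$, because $\Pi W=0$. Hence $\|\nabla w\|_{L^2(B_{2r}\times(0,T))}\le Ce^{-N/16}$, and the energy inequality gives
$$\|(R_j-R_0)(1-\Pi)F\|\le Ce^{-N/16},\qquad j=1,2.$$
The same bound holds for $(R_j-R_0)^*(1-\Pi)G$. Thus \eqref{ex} is $O(e^{-N/16})$, and we choose $N=\lceil32L\rceil$.

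(ii) Let $\chi\in C_0^\infty(-1,1)$ be nonnegative and equal to $1$ on $[-\frac12,\frac12]$. For small $\delta$ take $D_1(t)=B_r$ and $D_2(t)=B_{r(t)}$, where
$$r(t)=r+\delta^{m/2}\big(\chi(t/\delta)+\chi((T-t)/\delta)\big).$$
These are $m$-admissible uniformly in $\delta$, and $d(t)=\delta^{m/2}$ within $\delta/2$ of $0$ and of $T$. Test the equation for $R_1F$ with $e^{2s\rho-Cs^2t}R_1F$, $s\ge1$. This gives
$$\|\nabla R_1F\|_{L^2(B_{2r}\times(0,\delta))}\le Ce^{Cs^2\delta-rs},$$
which is at most $Ce^{-c/\delta}$ when $s$ is a small multiple of $1/\delta$. The same bound holds for $\nabla R_2^*G$ on $B_{2r}\times(T-\delta,T)$. Since $b=0$ outside these two cylinders, \eqref{ex} is $O(e^{-c/\delta})$. We choose $\delta=c/(2L)$.\cvd

\section{Proof of the Auxiliary Results}
\subsection{Proof of Proposition \ref{propag}}\label{s1}
We use the following case of the two-sphere one-cylinder inequality; see \cite{EFV,V} and \cite[Theorem 3.10]{DV}.

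\begin{teo}\label{2s1c}
There are $\eta_1\in(0,\frac14)$, $\theta_1\in(0,1)$ and $C$, depending only on $n$ and $E$, with the following property. If $\cP_+z=0$ in $Z=B_R(y)\times(t-R^2,t]$, $R\le1$ and $r=\eta_1R$, then
$$\|z(\cdot,t)\|_{L^2(B_{4r}(y))}\le C\big(R^{-1}\|z\|_{L^2(Z)}\big)^{1-\theta_1}\|z(\cdot,t)\|_{L^2(B_r(y))}^{\theta_1}.$$
\end{teo}

Throughout this proof $\|F\|=\|G\|=1$. Suppose first that $F$ and $G$ are supported in $B_+\times(0,T)$ and $B_-\times(0,T)$. Then $u=u^F$ and $v=v^G$ solve the homogeneous equations in $\Omega\times(0,T)$. They are bounded in $H^{2,1}$ near $\partial\Omega$, and their traces are supported in $\Sigma_+$ and $\Sigma_-$.

For $s<T/2$ let $\chi(t)$ be a cutoff with $\chi=1$ on $[0,T-s]$, $\chi(T)=0$ and $|\chi'|\le C/s$. The trace of $\chi u$ lies in $H(\Sigma_+)$ and has norm at most $C/s$. The solution $u_s$ of \eqref{ibvp} with $A=A_1$ and this trace equals $u$ for $t<T-s$. Moreover $\|\nabla u_s\|\le C$, because $\chi'u$ is bounded in $L^1(0,T;L^2)$. Define $v_s$ in the same way, cutting off near $t=0$.

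By the energy inequality, the norms of $\nabla u$ on $\{t<s\}$ and of $\nabla v$ on $\{t>T-s\}$ are at most $C\sqrt s$. Applying \eqref{ident} to $u_s$ and $v_s$, and taking $s=c\eps^{2/5}$, we get
\begin{equation}\label{start}
|\cU(F,G)|\le C(\eps s^{-2}+\sqrt s)\le C\eps^{1/5}.
\end{equation}

Now let $F$ be arbitrary, and extend $z=z^F$ by zero to $t<0$. Let $(x,t)\in\cG_\ell$. Along the corresponding curve $\log\varrho$ varies by at most $\ell$, so $\varrho\ge ce^{-\ell}$. By \eqref{time}, $z$ solves $\cP_+z=0$ in the cylinders of radius $c\varrho(y,t)$ with top centre at the points $(y,t)$ of the curve.

Prolong the curve to $B_-$. We obtain a chain of at most $C\ell$ balls $B_{r_i}(y_i)$ to which Theorem \ref{2s1c} applies, with $B_{r_{i+1}}(y_{i+1})\subset B_{4r_i}(y_i)$. The first lies in $B_-$. The last has centre $x$ and radius at least $ce^{-\ell}$. We iterate the inequality, using $\sup_t\|z(\cdot,t)\|\le C$. We then cover the time slice of $\cG_\ell$ by $e^{C\ell}$ such final balls, and integrate in $t$ by H\"older's inequality. The result is
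$$\|z^F\|_{L^2(\cG_\ell)}\le e^{C\ell}\|z^F\|^\theta_{L^2(B_-\times(0,T))},\qquad\theta=e^{-C\ell}.$$
By time reversal the same holds for $\tilde z^G$, with $B_+$ in place of $B_-$.

By \eqref{repr} and \eqref{start}, the first of these inequalities gives $|\cU(F,G)|\le e^{C\ell}\eps^{\theta/5}$ for $F$ supported in $B_+\times(0,T)$ and $G$ supported in $\cG_\ell$. The second then gives $\|\cU\|_{\cG_\ell}\le e^{C\ell}\eps^{\theta^2/5}$.\cvd

\subsection{Proof of Proposition \ref{lower}}\label{s2}
We work in the dilated variables. There $\partial Q_1$ is the graph of a function $\phi$ with $|\phi(X')|\le E(|x'|+|t|^{1/2})$. We construct a single function $U$ that almost solves both the forward and the backward background equation near $Q_1$.

Let $\gamma=a(P_0)$. Let $Y$ be the decaying fundamental solution of $1-\gamma\Delta$ in $\R^n$, made smooth inside $B_{1/2}$. For $|x|\ge1$ it satisfies
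$$0<Y\le Ce^{-c|x|},\qquad cY\le|\nabla Y|\le CY.$$
For a large $N$ put
$$\lambda(t)=(N^4+t^2)^{1/4},\qquad y(t)=4E\lambda(t)e_n,\qquad U_0(x,t)=Y(x-y(t)).$$
On the set $\{x_n\le E(|x'|+|t|^{1/2})+1\}$ we have $2E\lambda\le y_n-x_n+E|x'|$. Hence $|x-y(t)|\ge\lambda(t)$ there, and also $|x-y(t)|\ge c|X|$. Since $|y'(t)|\le2E/N$, on this set
\begin{equation}\label{U0}
U_0\le Ce^{-c|X|},\qquad cU_0\le|\nabla U_0|\le CU_0,\qquad|\partial_tU_0|\le CU_0/N.
\end{equation}

For $R\ge8$ let $U=\zeta U_0$, where $\zeta\in C_0^\infty(\cB_R)$ equals $1$ on $\cB_{R/2}$ and has derivatives bounded independently of $R$. Put $\mathcal I=\|\nabla U\|_{L^2(Q_1)}$ and $S'=\cB_R\setminus S$. Since $Q_1$ contains a fixed neighbourhood of $(-e_n,0)$, we have $\mathcal I\ge c(N)>0$, independently of $R$. Translation by $-e_n$ takes $S'\cap\cB_{R/4}$ into $\overline{Q_1}\cap\cB_{R/2}$. So \eqref{U0} gives $\|U_0\|_{L^2(S')}\le C\mathcal I+Ce^{-cR}$. Given $N$, we can now choose $R$ large, and then $h$ small, so that
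\begin{equation}\label{almost}
\|\partial_tU\|_{L^2(S')}+\|(1-\gamma\Delta)U\|_{L^2(S')}+\|(a-\gamma)\nabla U\|\le C\mathcal I/N,
\end{equation}
with $C$ independent of $N$.

In \eqref{dil} take
$$F=\chi_S(\partial_t+1-\gamma\Delta)U,\qquad G=\chi_S(-\partial_t+1-\gamma\Delta)U,$$
and put $w=u-U$. On $\cB_R$ we have $A_2=aI$, and so $\|b\nabla U\|\le C\mathcal I$. By \eqref{almost},
$$(\cP_-^{A_2}+1)(v-U)=0,\qquad(\cP_+^{A_1}+1)w=\dive(b\nabla U),$$
up to errors of size $C\mathcal I/N$ in $L^2H^{-1}$. The energy inequality gives $\|\nabla(v-U)\|\le C\mathcal I/N$ and $\|\nabla w\|\le C\mathcal I$. With $p=\int b\nabla U\cdot\nabla U$ and $q=\int b\nabla U\cdot\nabla w$, it also gives
$$\int A_1\nabla w\cdot\nabla w\le-q+C\mathcal I^2/N,\qquad|\cU_h(F,G)-p-q|\le C\mathcal I^2/N.$$

By (c) there are two cases. If $b\le-E^{-1}I$ on $Q_1\cap\cB_R$, then $p\le-\mathcal I^2/E$ and $q\le C\mathcal I^2/N$. Otherwise $E^{-1}I\le b\le(1-E^{-2})A_1$ there. Then $p\ge\mathcal I^2/E$, and by the Cauchy--Schwarz inequality
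$$2|q|\le(1-E^{-2})p+\int A_1\nabla w\cdot\nabla w\le(1-E^{-2})p+|q|+C\mathcal I^2/N.$$
In both cases $|\cU_h(F,G)|\ge(E^{-3}-C/N)\mathcal I^2$. We fix $N$ large. Then $\mathcal I\ge c$ and $\|F\|+\|G\|\le C$, which proves the proposition.\cvd

\subsection{Proof of Proposition \ref{graphs}}\label{s3}
By Theorem \ref{lip}, $d\le\bar d:=CL^{-\eta}$ on $[0,T]$. Use the coordinates at a point of $\partial Q_1$, and let $D_1,D_2$ be the slices through it. The point $2\bar de_n$ is farther than $\bar d$ from $D_1$, so it is not in $\overline{D_2}$. Some point of $\overline{D_2}$ is within $\bar d$ of $0$. Hence there is $x_2\in\partial D_2$ with $|x_2|\le2\bar d$.

In $B_r$ the sets $D_1$ and $D_2$ agree, up to layers of width $C(r^{1+\alpha}+\bar d)$, with the half-spaces determined by their normals at $0$ and $x_2$. These normals therefore differ by at most $C(r^\alpha+\bar d/r)$, which is small for $r=\bar d^{1/2}$. So the coordinates of $Q_2$ at $(x_2,0)$ may be taken to differ from ours by a small translation and a small rotation.

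By the implicit function theorem, $Q_2$ is a subgraph in a fixed ball $\cB_{4r_1}$, and we can arrange $|\nabla\varphi_j|\le1$ and $|\varphi_j|\le r_1/4$. Consider the graph of one of the approximating polynomials of $\partial Q_2$. Near its base point it becomes the graph of a smooth function with controlled derivatives. The Taylor polynomial of that function approximates $\varphi_2$ to order $m$. This gives the bound in $\cC^m$.

The vertical distance to a $1$-Lipschitz graph lies between the distance to the graph and twice that distance. This gives the bounds for $|\varphi_1-\varphi_2|$. Finally, by the first paragraph with the indices exchanged, a point that lies in only one of the sets $\overline{D_j}$ is within $3\bar d$ of $\partial D_1$. It therefore lies between the two graphs in one of our coordinate systems, and the last assertion follows.\cvd

\subsection{A Carleman Estimate near the Interface}\label{s4}
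With $\mu,\nu$ as in \eqref{expo}, let $\psi(X)=x_n-|X|^\mu$. For $r_0>0$ and $0<\delta\le h\le r_0$ define
\begin{gather*}
\cO=\{X\in\cB_{r_0}:\psi>h,\ |t|<\delta\},\qquad Z=\cO\setminus\cB_{r_0/2},\\
\cO'=\{X\in\cB_{r_0/2}:6h<\psi<8h,\ |t|<\delta/4\}.
\end{gather*}

\begin{lem}\label{carl}
Fix $r_0$ small enough in terms of the a priori data. There are $K_0$ and $C$, depending on these data and on $r_0$, with the following property. If $\tau\delta\ge K_0$, and $z\in L^2(\cO)\cap H^{2,1}_{\rm loc}(\cO)$ solves one of the equations $(\cP_\pm+h^{-2})z=0$, then
$$\|z\|_{L^2(\cO')}\le Ce^{-\tau h}\|z\|_{L^2(\cO)}+Ce^\tau\|z\|_{L^2(Z)}.$$
\end{lem}
{\bf Proof.} By time reversal it is enough to treat $\cP_+$. Let $\Theta$ be smooth, with $0\le\Theta\le1$, $\Theta(s)=0$ for $|s|\le\frac14$ and $\Theta(s)=1$ for $|s|\ge\frac12$. On $\cO\cap\{\psi\ge2h\}$ we use
$$f(s)=s+s^\nu+\frac{h^2}s,\qquad\Phi=\tau f(\psi)-\tau\Theta(t/\delta),\qquad B=\tau f''(\psi).$$
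The term $s^\nu$ compensates for the curvature of $\psi$. The term $h^2/s$ prevents the loss of a power of $h$.

We write $o(1)$ for quantities that are uniformly as small as we wish when $r_0$ is small and $K_0$ is large. For $2h\le s\le r_0$ we have
$$\tfrac34\le f'\le2,\qquad cs^{\nu-2}\le f''\le C/h,\qquad|f'''|\le Cf''/h.$$
A derivative of $\psi$ of parabolic order $j\ge2$ is $O(|X|^{\mu-j})$. Since $|X|\ge\psi\ge2h$, we have $|X|^{\mu-2}\le r_0^{\mu-\nu}\psi^{\nu-2}=o(f'')$. Using $\tau h\ge\tau\delta\ge K_0$, we find
\begin{gather*}
\tau=o(B),\quad B=o(\tau^2),\quad\nabla\Phi=\tau f'(e_n+o(1)),\quad D^2\Phi=B(e_n\otimes e_n+o(1)),\\
|\Phi_t|+h^{-2}=o(\tau^2),\quad|D^3\Phi|+|\nabla\Phi_t|+|\nabla B|=o(\tau B),\quad\Phi_{tt}=o(\tau^2B).
\end{gather*}
Put $q=1/a$ and $V=|\nabla\Phi|^2+q(\Phi_t-h^{-2})$. It follows that
$$V=\tau^2(f'^2+o(1)),\qquad\nabla V\cdot\nabla\Phi=\tau^2B(2f'^2+o(1)),\qquad(qV)_t=o(\tau^2B).$$

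Let $w\in H^{2,1}$ have compact support in $\cO\cap\{\psi\ge2h\}$. Then
$$e^\Phi(q\partial_t-\Delta+qh^{-2})(e^{-\Phi}w)=\mathcal Sw+\mathcal Aw-Bw,$$
where $\mathcal Sw=-\Delta w-Vw$ and $\mathcal Aw=qw_t+2\nabla\Phi\cdot\nabla w+(\Delta\Phi+B)w$. Integration by parts gives
\begin{align*}
\int\mathcal Sw\,\mathcal Aw={}&\int2D^2\Phi\nabla w\cdot\nabla w+\big(B-\tfrac12q_t\big)|\nabla w|^2\\
&+\int\big(\nabla V\cdot\nabla\Phi-BV+\tfrac12(qV)_t\big)w^2\\
&+\int w\nabla(\Delta\Phi+B)\cdot\nabla w+w_t\nabla q\cdot\nabla w.
\end{align*}
In the last term we use $|w_t|\le C(|\mathcal Aw|+\tau|\nabla w|+B|w|)$. The bounds above then yield
$$\int\mathcal Sw\,\mathcal Aw\ge\int B\big[(1-o(1))|\nabla w|^2+(f'^2-o(1))\tau^2w^2\big]-\tfrac14\|\mathcal Aw\|^2.$$
Since $2f'^2\ge9/8$, we get $\|\mathcal Sw+\mathcal Aw\|^2\ge\int B(|\nabla w|^2+\tau^2w^2)$. The term $Bw$ can be absorbed because $B=o(\tau^2)$. The first order term of $\cP_+$ can be absorbed because $B$ is large. Hence, for $y=e^{-\Phi}w$,
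\begin{equation}\label{carleman}
\tau^2\int Be^{2\Phi}y^2\le C\int e^{2\Phi}|(\cP_++h^{-2})y|^2.
\end{equation}

Take $y=\chi z$, where $\chi$ is a product of cutoffs in $\psi/h$, $|X|/r_0$ and $t/\delta$. We choose $\chi$ supported in $\{\psi\ge2h,\ |X|\le3r_0/4,\ |t|\le3\delta/4\}$ and equal to $1$ on $\{\psi\ge3h,\ |X|\le2r_0/3,\ |t|\le\delta/2\}$. Then $|[\cP_+,\chi]z|\le C(\tau|\nabla z|+\tau^2|z|)$. By Caccioppoli's inequality, the $L^2$ norm of this commutator on any subset of the support is at most $C\tau^2$ times the norm of $z$ on the parabolic $\tau^{-1}$-neighbourhood of that subset. This neighbourhood lies in $\cO$. It lies in $Z$ if $|X|\ge2r_0/3$ on the subset.

On the support, $f(\psi)\le3r_0\le\frac12$. So $\Phi\le\tau/2$ everywhere, and $\Phi\le\tau f(3h)$ where $\psi\le3h$ or $|t|\ge\delta/2$. On $\cO'$ we have $B\ge c\tau/h$ and $\Phi\ge\tau f(6h)\ge\tau f(3h)+2\tau h$. Thus \eqref{carleman} gives
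$$\|z\|_{L^2(\cO')}\le C\sqrt{\tau h}\,\big(e^{-2\tau h}\|z\|_{L^2(\cO)}+e^{\tau/2}\|z\|_{L^2(Z)}\big),$$
and the lemma follows.\cvd

\subsection{Proof of Proposition \ref{key}}\label{s5}
We need the following case of a theorem of Dong and Xu \cite[Theorem 2.3]{DX}, combined with Caccioppoli's inequality.

\begin{teo}\label{reg}
Let $(\cP^A_\pm+1)u=0$ in $\cB_{1/2}$, where $A\ge C_0^{-1}I$, $A=aI$ above the graph $x_n=\phi(X')$ and $A=kI$ below it. Assume that $\|a\|_{\cC^\alpha}$, $\|k\|_{\cC^\alpha}$ and $\|\phi\|_{\cC^{1+\alpha}}$ are at most $C_0$. Then on each side of the graph in $\cB_{1/4}$ we have
$$\|\nabla u\|_{\cC^{\alpha'}}\le C\|u\|_{L^2(\cB_{1/2})},$$
where $\alpha'\in(0,1)$ and $C$ depend only on $n$, $\alpha$ and $C_0$.
\end{teo}

Suppose that the proposition is false. Then for every integer $K$ there is a counterexample with the same a priori data. We omit the index $K$. All limits are taken as $K\to\infty$, along subsequences, and constants do not depend on $K$. Note that $h\to0$ and $L\ge K^2$. With $\kappa=\sup_{\partial Q_1\cap\cB_{h^\beta}(P_0)}\kappa_h$ we have
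\begin{equation}\label{contra}
\kappa_h(P_0)>\kappa/2,\qquad\kappa>Kh^{m-1}.
\end{equation}

We use the coordinates at $P_0$, and the sets of Section \ref{s4} with a small fixed $r_0\le r_1/2$ and $\delta=\min\{h,t_0,T-t_0\}$. By \eqref{hyp}, $\delta\ge\max\{K/L,h^{2\beta}\}$. Proposition \ref{graphs} at the time of $P_0$, together with the regularity of $\varphi_j$ in time, gives
\begin{equation}\label{flat}
|\varphi_j(X')|\le C|X'|^{1+\alpha}+2h/K\qquad\text{on }\cB'_{r_1}.
\end{equation}
Since $\mu<1+\alpha$, it follows that $\psi\le h-\frac12|X|^\mu$ on $\overline{Q_j}\cap\cB_{2r_0}$. On $\cB_{2r_0}$ the function $\psi$ is Lipschitz for the parabolic distance. Therefore $\cO$ does not meet $\overline{Q_1\cup Q_2}$, and
\begin{equation}\label{sep}
|X-\tilde X|\ge c\min\{|X|,r_0\}^\mu\qquad\text{for }X\in Q_1\cup Q_2,\ \tilde X\in\cO.
\end{equation}

\medskip\noindent{\bf Step 1.} \emph{We have $\|\cU_h\|_{\cO}\le C\kappa$.}

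We use the dilated variables. Denote the dilated graphs by $\phi_j$, and put $R_h=h^{\beta-1}/4$, so that $R_h\to\infty$. Since $\beta(1+\alpha)>1$, \eqref{flat} shows that $\sup_{\cB'_{2R_h}}|\phi_j|\to0$. On $\cB_{2R_h}$ we also have
\begin{equation}\label{size}
|\phi_1-\phi_2|\le2\kappa,\qquad|k_1-k_2|\le C\kappa(1+|x_n|)^{m-1}.
\end{equation}
The first bound comes from Proposition \ref{graphs}. For the second, take the approximating polynomial of $k_1-k_2$ at the point of $\partial Q_1$ over $X'$. It has degree less than $m-1$, and it is bounded by $\kappa+Ch^{m-1}\le C\kappa$ on the unit ball about that point. The remainder at $X$ is at most $Ch^{m-1}(1+|x_n|)^{m-1}$.

Let $F$ vanish outside $\cO\subset\{x_n>1\}$, and let $u$ be as in \eqref{dil}. Let $\rho$ be the Euclidean distance in $\R^{n+1}$ to the support of $F$. Testing the equation with $e^{2c_0\rho}u$, for a small $c_0=c_0(E)$, gives
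\begin{equation}\label{agmon}
\int e^{2c_0\rho}(|\nabla u|^2+u^2)\le C\|F\|^2.
\end{equation}
We claim that
\begin{equation}\label{tight}
\int e^{c_0\rho}|b||\nabla u|^2\le C\kappa\|F\|^2.
\end{equation}
We split the set where $b\ne0$ into three parts.
\begin{itemize}
\item Outside $\cB_{R_h}$, \eqref{sep} gives $\rho\ge ch^{\beta\mu-1}$. Since $\beta\mu<1$, we have $e^{-c_0\rho}\le Ch^{m-1}\le C\kappa$ there, and \eqref{agmon} applies.
\item In $\cB_{R_h}$, below both graphs, \eqref{size} gives $|b|\le C\kappa(1+\rho)^{m-1}$, and \eqref{agmon} applies again.
\item In $\cB_{R_h}$, between the graphs, we use a cover by balls of radius $\frac14$ centred on $\{x_n=0\}$, whose doubles have bounded overlap. In each ball this part has measure at most $C\kappa$. By Theorem \ref{reg}, $|\nabla u|^2$ is bounded there by $C$ times the integral of $u^2$ over the doubled ball. We sum and use \eqref{agmon}.
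\end{itemize}
This proves \eqref{tight}. The same estimate holds for $v$, and the Cauchy--Schwarz inequality completes the step.

\medskip\noindent{\bf Step 2.} \emph{We have $\kappa^{-1}\|\cU_h\|_{\cO'}\to0$.}

Here we do not dilate. By \eqref{sep}, $\varrho\ge c$ on $Z$. Consider the curves \eqref{john} for $j=1$ that start in $Z$. By Theorem \ref{lip} they also stay at distance at least $c$ from $D_2(t)$. So $Z\subset\cG_C$, and Proposition \ref{propag} and \eqref{damp} give
$$\|\cU_h\|_Z\le Ch^{-2}e^{2/h-cL}.$$

Take $\tau=\sqrt K/\delta$, so that $\tau h\ge\sqrt K$ and $\tau\le L/\sqrt K$. Let $F,G\in L^2(\cO')$ have norm $1$. By Lemma \ref{carl} and the Hahn--Banach theorem, there are $G'\in L^2(Z)$ and $G''\in L^2(\cO)$ with
$$\|G'\|\le Ce^\tau,\qquad\|G''\|\le Ce^{-\sqrt K},$$
such that $G-G'-G''$ is orthogonal to all the solutions of $(\cP_++h^{-2})z=0$ considered in the lemma. By \eqref{repr} this implies $\cU_h(\,\cdot\,,G-G'')=\cU_h(\,\cdot\,,G')$. In the same way we find $F'$ and $F''$, with the same bounds, such that $\cU_h(F-F'',\,\cdot\,)=\cU_h(F',\,\cdot\,)$. Hence
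$$\cU_h(F-F'',G-G'')=\cU_h(F',G').$$
Expanding the left side and using Step 1, we obtain
$$|\cU_h(F,G)|\le Ce^{-\sqrt K}\kappa+Ch^{-2}e^{2\tau+2/h-cL}.$$
Since $\tau+1/h=o(L)$, the last term is at most $e^{-cL/2}$ for large $K$. This is $o(\kappa)$, because $\kappa\ge L^{1-m}$.

\medskip\noindent{\bf Step 3.} \emph{Passage to the limit.}

We return to the dilated variables. By \eqref{size}, the functions $(\phi_1-\phi_2)/\kappa$ and $(k_1-k_2)/\kappa$ are locally bounded. By \eqref{contra}, on compact sets they differ by $O(1/K)$ from polynomials of bounded degree. So they converge locally uniformly to polynomials. By \eqref{size} again, the first limit is bounded, and the second is bounded on each hyperplane $x_n=\mathrm{const}$. Thus
$$\frac{\phi_1-\phi_2}\kappa\to f_0\in\R,\qquad\frac{k_1-k_2}\kappa\to p(x_n),$$
and \eqref{contra} gives
\begin{equation}\label{nonzero}
|f_0|+\max_{[-1,1]}|p|\ge\tfrac12.
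\end{equation}
The functions $a,k_1,k_2$ converge locally uniformly to constants $\gamma_0,\gamma_1,\gamma_2\in[E^{-1},E]$. By (c), $\gamma_1\ne\gamma_0$ and $\gamma_2\ne\gamma_0$.

Fix a nonnegative $\chi\in C_0^\infty(7,8)$, not identically zero. Let
$$F=F_0(X')\chi(x_n),\qquad G=G_0(X')\chi(x_n),\qquad F_0,G_0\in C_0^\infty(\R^n).$$
For large $K$ these are supported in $\cO'$, because $\mu>1$ and $\delta/h^2\to\infty$. The dilated cylinders exhaust $\R^{n+1}$. The solutions in \eqref{dil} converge weakly to the solutions $u_\infty,v_\infty\in L^2(\R;H^1(\R^n))$ of the limit equations. In these the conductivity is $\gamma_0$ for $x_n>0$, and $\gamma_1$, respectively $\gamma_2$, for $x_n<0$. The limit solutions are unique, as the Fourier transform in $X'$ shows.

By Theorem \ref{reg} and interior regularity, the gradients are locally bounded and equicontinuous on each side of their interfaces, in the region $x_n<\frac18$. So they converge locally uniformly in $\{x_n<0\}$. In the thin layer between the graphs, each of them converges to the trace on $\{x_n=0\}$ of the limit gradient, taken from the corresponding side. We denote these traces by $\pm$.

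If $f_0>0$, then on compact sets the layer lies in $Q_1\setminus Q_2$ for large $K$. There $b\nabla u\cdot\nabla v$ tends to $(\gamma_1-\gamma_0)\nabla u_\infty^-\cdot\nabla v_\infty^+$. If $f_0<0$, it tends to $(\gamma_0-\gamma_2)\nabla u_\infty^+\cdot\nabla v_\infty^-$. If $f_0=0$, the layer contributes $o(\kappa)$. The tangential derivatives of $u_\infty$ and $v_\infty$ do not jump, while
$$\gamma_0\partial_nu_\infty^+=\gamma_1\partial_nu_\infty^-,\qquad\gamma_0\partial_nv_\infty^+=\gamma_2\partial_nv_\infty^-.$$
By \eqref{tight}, the integral of $\kappa^{-1}|b||\nabla u||\nabla v|$ outside a large compact set is uniformly small. Step 2 therefore gives
\begin{multline}\label{limit}
\int_{x_n<0}p(x_n)\nabla u_\infty\cdot\nabla v_\infty\,dX\\
+c_*\int_{x_n=0}\big(\nabla_{x'}u_\infty\cdot\nabla_{x'}v_\infty+\vartheta\,\partial_nu_\infty^-\partial_nv_\infty^-\big)\,dX'=0.
\end{multline}
Here $(c_*,\vartheta)=(f_0(\gamma_1-\gamma_0),\gamma_2/\gamma_0)$ if $f_0\ge0$, and $(c_*,\vartheta)=(f_0(\gamma_2-\gamma_0),\gamma_1/\gamma_0)$ if $f_0<0$.

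\medskip\noindent{\bf Step 4.} \emph{The limit identity forces $f_0=0$ and $p=0$.}

Take the Fourier transform in $(x',t)$, with dual variables $(\xi,\omega)$. Put
$$\lambda_j=\Big(|\xi|^2+\frac{1+i\omega}{\gamma_j}\Big)^{1/2},\quad\mathrm{Re}\,\lambda_j>0,\qquad
w_j=\frac{\int\chi(s)e^{-\lambda_0s}ds}{\gamma_0\lambda_0+\gamma_j\lambda_j}.$$
Solving the resulting ordinary differential equations, we find for $x_n<0$
$$\hat u_\infty(\xi,\omega,x_n)=\hat F_0(\xi,\omega)w_1e^{\lambda_1x_n},\qquad
\hat v_\infty(-\xi,-\omega,x_n)=\hat G_0(-\xi,-\omega)w_2e^{\lambda_2x_n}.$$
By Plancherel's formula, \eqref{limit} says that $\int w_1w_2\mathcal M\,\hat F_0(\xi,\omega)\hat G_0(-\xi,-\omega)\,d\xi\,d\omega=0$, where
$$\mathcal M=c_*(|\xi|^2+\vartheta\lambda_1\lambda_2)+(|\xi|^2+\lambda_1\lambda_2)\int_{-\infty}^0p(s)e^{(\lambda_1+\lambda_2)s}ds.$$
The function $w_1w_2\mathcal M$ is bounded and continuous, and $F_0,G_0$ are arbitrary. So it vanishes identically. For $\omega=0$ the numbers $\lambda_j$ and $w_j$ are positive, and hence $\mathcal M(\xi,0)=0$.

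As $|\xi|\to\infty$ we have $|\xi|^{-2}\mathcal M(\xi,0)\to c_*(1+\vartheta)$. Thus $c_*=0$, that is, $f_0=0$. The Laplace transform of $p(-s)$ then vanishes on a half-line, so $p=0$. This contradicts \eqref{nonzero}.\cvd

\end{document}
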